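\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Sum Rule for Rapidity Asymmetry and \\ Nuclear Modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rapidity asymmetry in $pA$ and $dA$ collisions is known to equal the
ratio of the backward and forward nuclear modification factors. This leaves
each factor undetermined. We derive a second relation, which fixes both. With
a suitable rapidity weight, the mean backward factor tends at high energy to
a number $M_A\approx 1$. The nucleus enters $M_A$ only through the total
momenta of its quarks, so the shapes of shadowing, anti-shadowing and the EMC
effect drop out. The mean forward factor is then $M_A$ divided by the mean
asymmetry, and can be measured without a $pp$ reference. At finite energy we
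give the remainder exactly, at any order of collinear factorization, and
bound it explicitly for a gluonic model at LHC energies. Transverse momentum
broadening violates the sum rule by a positive amount, which we obtain in
closed form at leading order. Multiple scattering can therefore be separated
from shadowing without choosing a shadowing parameterization.
\end{abstract}

\noindent{\it Keywords:} pQCD, nuclear parton distributions, sum rules,
Cronin effect\\
{\it PACS:} 24.85.+p, 13.85.Ni, 11.55.Hx

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

Hard probes of the quark-gluon plasma can be interpreted only after the
effects of cold nuclear matter have been identified. Asymmetric collisions
offer two observables for this purpose: (i) the nuclear modification factor,
$R(p_T,\eta)$, which needs a $pp$ reference and an absolute normalization;
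(ii) the pseudorapidity asymmetry, $Y_{Asym}(p_T,\eta)$, which needs
neither~\cite{star}. Barnaf\"oldi, Adeluyi, Fai, L\'evai and
Papp~\cite{baflp} pointed out that
\begin{equation}
Y_{Asym}(p_T,\eta)=\frac{R(p_T,-\eta)}{R(p_T,\eta)}\,\, .
\label{old}
\end{equation}
From a comparison of shadowing parameterizations they argued for rapidity
dependent multiple scattering, and suggested that it is equivalent to
impact-parameter dependent shadowing.

Since then PHENIX~\cite{phenix} and LHCb~\cite{lhcb} have found a backward
enhancement. At LHCb it reaches $R\approx1.3$, and it is reproduced neither
by the nuclear parton distributions (nPDFs) tested there nor by incoherent
multiple scattering~\cite{kvx}. Forward-to-backward ratios have become a
standard tool, although quite different nPDFs can give almost the same
ratio~\cite{paak}. Rapidity scans have been proposed as tests of
factorization~\cite{qmw}, and recent double ratios of $AA$ and $pA$ data
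cancel much of the nPDF uncertainty~\cite{jonas,sc}. These studies work with
particular nPDF sets. When a set fails, it remains open whether another shape
would succeed.

In this paper we add to eq.~(\ref{old}) a relation that holds for every
shape. Its ingredients are known. Momentum conservation has long been used to
infer anti-shadowing from shadowing~\cite{fsl,ekr}, and transforms in
rapidity are a standard way to turn convolutions into moments~\cite{sv}. We
use them to carry the momentum sum rule over to the measured hadron spectrum
at one energy and one $p_T$. The closest result known to us is the sum rule
of Kharzeev, Kovchegov and Tuchin~\cite{kkt}, which integrates over
transverse momentum and applies to gluon production in the quasi-classical
approximation. The nucleus-going side has also been used for normalization by
ALICE~\cite{alice}, with an assumed scaling of the soft multiplicity.

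%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighting the Rapidity Distribution}
\label{weight}

We consider minimum bias collisions in the nucleon-nucleon center-of-mass
frame, with the projectile moving toward $\eta>0$. Masses are neglected. The
transverse momentum is fixed, and all scales are set by it. Let
\begin{equation}
\tau=\frac{p_T^2}{s}\,,\qquad \xi_\pm=\sqrt{\tau}\,e^{\pm\eta}\,,\qquad
S_A(\eta)=\frac1A\,E_h\frac{\dd^3\sigma^h_{pA}}{\dd^3p}\,\, ,
\end{equation}
so that $R(\eta)=S_A(\eta)/S_p(\eta)$ and
$Y_{Asym}(\eta)=S_A(-\eta)/S_A(\eta)$. At any order in $\alpha_s$, collinear
factorization reads
\begin{align}
S_A(\eta)&=\sum_j\int\dd x\,f^A_j(x)\,G_j(\xi_+,\xi_-/x)\,\, ,
\label{fact}\\
G_j(\xi_+,b)&=\sum_i\int\frac{\dd a}{a}\,F_i(\xi_+/a)\,K_{ij}(a,b)\,\, .
\label{gdef}
\end{align}
Here $f^A_j\geq0$ is the nPDF per nucleon, and $F_i(x_1)=x_1f_i(x_1)$
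describes the projectile and vanishes for $x_1>1$. The kernel $K_{ij}$ is the
invariant cross section for $i+j\to h+X$, including fragmentation. By Lorentz
invariance it depends, at fixed $p_T$, only on the fractions $a=\xi_+/x_1$
and $b=\xi_-/x$ of the two partons' light-cone momenta that the hadron
carries. It vanishes for $a+b>1$. We assume the momentum sum rule,
\begin{equation}
\sum_j\av{x}^A_j=\sum_j\av{x}^p_j=1\,,\qquad
\av{x}_j^A=\int\dd x\,xf^A_j(x)\,\, ,
\label{mom}
\end{equation}
as global fits do (see Ref.~\cite{bsl} for a dissenting view).

Given a function $w\geq0$, we use the weight $W(\eta)=\xi_-w(\xi_+)$ and its
mirror image to define
\begin{equation}
I^B_A=\int\dd\eta\,W(\eta)\,S_A(\eta)\,,\qquad
I^F_A=\int\dd\eta\,W(-\eta)\,S_A(\eta)\,\, .
\end{equation}
A limited acceptance is included by setting $w=0$ outside it. The $pp$
spectrum is even in $\eta$, hence $I^B_p=I^F_p\equiv I_p$. The mean
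modification factors and the mean asymmetry are
\begin{equation}
\bar R_B=\frac{I^B_A}{I_p}\,,\qquad \bar R_F=\frac{I^F_A}{I_p}\,,\qquad
\bar Y=\frac{I^B_A}{I^F_A}=\frac{\bar R_B}{\bar R_F}\,\, .
\label{means}
\end{equation}
The last equality is eq.~(\ref{old}) in weighted form. Note that $\bar Y$ is
the average of $Y_{Asym}(\eta)$ with weight $W(-\eta)S_A(\eta)$, so it
depends only on the shape of the $pA$ spectrum.

To see how eq.~(\ref{mom}) enters, suppose first that $\xi_-$ is varied at
fixed $\xi_+$ and $p_T$, by changing the beam energy. The substitution
$\xi_-=xb$ in eq.~(\ref{fact}) gives the exact result
\begin{equation}
\int\dd\xi_-\,S_A\Big|_{\xi_+,\,p_T}
=\sum_j\av{x}^A_j\int\dd b\,G_j(\xi_+,b)\,\, ,
\label{scan}
\end{equation}
in which only the momentum fractions of the nucleus survive.

At a single energy, $\xi_+=\tau/\xi_-$ changes along the integration, and the
role of $w$ is to compensate for this change. Since
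$|\dd\xi_-|=\xi_-\dd\eta$, the same substitution yields
\begin{equation}
I^B_A=\sum_j\int\dd x\,xf^A_j(x)\,C_j(x)\,,\qquad
C_j(x)=\int\dd b\;w\!\left(\frac{\tau}{xb}\right)
G_j\!\left(\frac{\tau}{xb},b\right) .
\label{resp}
\end{equation}
The functions $C_j$ contain no nuclear input. We compare them with constants
$c_j$, for now arbitrary apart from $\sum_jc_j\av{x}^p_j>0$, and set
\begin{equation}
M_A=\frac{\sum_jc_j\av{x}^A_j}{\sum_jc_j\av{x}^p_j}
=1+\frac{\sum_{j\neq g}(c_j-c_g)\left(\av{x}^A_j-\av{x}^p_j\right)}
{\sum_jc_j\av{x}^p_j}\,\, .
\label{mdef}
\end{equation}
The second form follows from eq.~(\ref{mom}) and does not involve the nuclear
gluon at all.

By definition, $\sum_jc_j\int\dd x\,x(f^A_j-M_Af^p_j)=0$. We subtract this
zero from $I^B_A-M_AI_p$ and write $r_j=f^A_j/f^p_j$ to find
\begin{equation}
\bar R_B-M_A=\frac1{I_p}\sum_j\int\dd x\,xf^p_j(x)\,
\big[C_j(x)-c_j\big]\big[r_j(x)-M_A\big]\,\, .
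\label{exact}
\end{equation}
Thus, at any energy and any order, every set of nPDFs obeys
\begin{equation}
|\bar R_B-M_A|\leq\epsilon\,\sup_{j,x}|r_j(x)-M_A|\,,\qquad
\epsilon=\frac1{I_p}\sum_j\int\dd x\,xf^p_j\,|C_j-c_j|\,\, .
\label{twosided}
\end{equation}
If the constants are chosen so that $C_j(x)\leq c_j$, the first bracket in
eq.~(\ref{exact}) has a fixed sign. A lower limit $r_j\geq r_{min}\geq0$ then
gives the ceiling
\begin{equation}
\bar R_B\leq M_A+\epsilon\,(M_A-r_{min})\,\, ,
\label{ceiling}
\end{equation}
whatever the height or position of the anti-shadowing peak. The number
$\epsilon$ belongs to $pp$ collisions, and it accounts for any imperfection
of the weight or the acceptance.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum Rule at Backward and Forward Rapidities}
\label{sumrule}

We now show that one weight makes $\epsilon$ vanish at high energy for all
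flavors at once. Two assumptions are needed.

(a) The projectile distributions have a common leading behavior at small $x$,
$F_i(x)/L(x)\to\phi_i\geq0$, where $L(x/a)/L(x)\to a^\lambda$ for each $a>0$,
with $0<\lambda<1$. On every interval $[x_0,1]$ with $x_0>0$, the functions
$F_i$, $L$ and $1/L$ are bounded. Examples are $L=x^{-\lambda}$, and this
power multiplied by logarithms or by $\exp\sqrt{\kappa\ln(1/x)}$.

(b) For some $\lambda'$ with $0<\lambda'<\lambda$, the integrals
$\int\dd a\,\dd b\;a^{\lambda'-1}|K_{ij}(a,b)|$ are finite.

At leading order (b) is easily verified. With $z=a+b$ and $v=a/z$, the
standard formula~\cite{owens} becomes
\begin{equation}
K_{ij}=\sum_k\frac{D^h_k(z)}{\pi z}\,
\frac{\dd\hat\sigma_{ij\to k}}{\dd\hat t}
=\frac{\alpha_s^2}{p_T^4}\sum_kz^3D^h_k(z)\,H_{ijk}(v)\,\, ,
\label{lo}
\end{equation}
where we used $\hat s=p_T^2/(ab)$ and defined
$H=v^2(1-v)^2\,\hat s^2(\dd\hat\sigma/\dd\hat t)/(\pi\alpha_s^2)$. The
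squared matrix elements have at most double poles at $v=0$ and $v=1$, so
every $H$ is bounded. Since $\dd a\,\dd b=z\,\dd z\,\dd v$ and
$\int\dd z\,zD^h_k\leq1$, condition (b) holds for all $\lambda'>0$. At higher
orders we keep (b) as a hypothesis. It allows any power of $\ln a$ and
$\ln b$, which is the usual high-energy behavior at fixed order.

We choose $w=1/L$ on $(0,1]$ and $w=0$ elsewhere. For a pure power this means
\begin{equation}
W(\eta)\propto e^{-(1-\lambda)\eta}\,\, .
\label{wexp}
\end{equation}
Equations (\ref{gdef}) and (\ref{resp}) give
\begin{equation}
C_j(x)=\sum_i\int\frac{\dd a}{a}\,\dd b\;
\frac{F_i(\xi_+/a)}{L(\xi_+)}\,K_{ij}(a,b)\,,\qquad
\xi_+=\frac{\tau}{xb}\,\, .
\label{cj}
\end{equation}
For fixed $x$, $a$ and $b$, the ratio in the integrand tends to
$\phi_ia^\lambda$ as $\tau\to0$. To take the limit under the integral we use
Potter's bound (Theorem 1.5.6 of Ref.~\cite{bgt}). It states that, for $L$ as
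in (a) and any $\delta>0$, there is a constant $N$ with
\begin{equation}
\frac{L(x/a)}{L(x)}\leq N\,a^\lambda\max(a^\delta,a^{-\delta})
\qquad\mbox{whenever } x,\,x/a\in(0,1]\,\, .
\label{potter}
\end{equation}
Take $\delta=\lambda-\lambda'$. As $F_i/L$ is bounded, the integrand of
eq.~(\ref{cj}) is at most a constant times $a^{\lambda'-1}|K_{ij}|$ in
absolute value, uniformly in $x$ and $\tau$. By (b) and dominated
convergence, the $C_j(x)$ are uniformly bounded and
\begin{equation}
C_j(x)\;\longrightarrow\;
c_j=\sum_i\phi_i\int\dd a\,\dd b\;a^{\lambda-1}K_{ij}(a,b)
\label{climit}
\end{equation}
for every $x>0$. We use these $c_j$ in eq.~(\ref{mdef}). The measures
$xf^A_j\dd x$ and $xf^p_j\dd x$ are finite by eq.~(\ref{mom}). A second use
of dominated convergence therefore gives $I^B_A\to\sum_jc_j\av{x}^A_j$, the
corresponding limit of $I_p$, and $\epsilon\to0$. Together with
eq.~(\ref{means}) we arrive at our main result:
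\begin{equation}
\boxed{\;\bar R_B\longrightarrow M_A\,,\qquad
\bar Y\,\bar R_F\longrightarrow M_A\qquad
(s\to\infty,\ p_T\mbox{ fixed})\;}
\label{main}
\end{equation}
No assumption was made on the size, smoothness or small-$x$ behavior of the
ratios $r_j$. The proof is unchanged if $W$ is restricted to $\eta<0$,
because this inserts into eq.~(\ref{cj}) a factor $\theta(xb-\sqrt\tau)$,
which tends to 1. It also covers $dA$ collisions, normalized per nucleon
pair, if the deuteron has the same $\phi_i$ as the proton. This is the case
when deuteron shadowing is neglected and the small-$x$ sea is isospin
symmetric.

The constant $M_A$ is close to unity. For $\pi^0$ or $\pi^++\pi^-$, and a
small-$x$ sea that is symmetric under isospin and charge conjugation, these
symmetries give $c_u=c_d=c_{\bar u}=c_{\bar d}$. Replacing protons by
neutrons then has no effect. If all quarks are grouped together and the $c_j$
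are positive, $M_A$ is a weighted mean of the nucleus-to-proton momentum
ratios of quarks and of gluons. Ref.~\cite{ekr} finds that gluons in a
nucleus with $A=208$ carry about 4\% more momentum than in a nucleon, at
$Q^2=2.25$~GeV$^2$. They hold roughly half of the total, so this input gives
$|M_A-1|\lesssim0.04$ for any ratio $c_q/c_g$, and $M_A=1$ for $c_q=c_g$.

More can be said if shadowing saturates, that is, if
$xf^A_i(x)/L(x)\to r_0\phi_i$ with a common unknown $r_0>0$. The nucleus then
satisfies (a), and we may treat it as the projectile. The forward $pA$
spectrum is the backward $Ap$ spectrum, and eq.~(\ref{climit}) is linear in
the $\phi_i$, so $\bar R_F\to r_0$. The dominating function used above is
integrable over $\xi_-$. By Fubini's theorem it is then integrable over the
other variables for almost every fixed $\xi_-$, and the limit can be taken
there too. Reversing the beams again, $R(\eta)\to r_0$ at almost every fixed
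$\xi_+$ for which the rescaled $pp$ spectrum has a nonzero limit. Finally,
with nuclei in both beams, the $W$-weighted factor $\bar R_{AA}$ tends to
$r_0M_A$. Eliminating $r_0$ with eq.~(\ref{main}), we obtain the asymptotic
equalities
\begin{equation}
R(\eta)\simeq\frac{M_A}{\bar Y}\,,\qquad
R(-\eta)\simeq M_A\,\frac{Y_{Asym}(\eta)}{\bar Y}\,,\qquad
\bar R_{AA}\simeq\frac{M_A^2}{\bar Y}\,\, .
\label{converse}
\end{equation}
This is a converse of eq.~(\ref{old}). The asymmetry determines both
modification factors, and also the weighted $AA$ baseline without jet
quenching.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the Remainder at LHC Energies}
\label{finite}

To see how fast the limit is approached, we bound $\epsilon$ in a model where
this can be done analytically. We keep only $gg\to gg$ at leading order, with
the illustrative shapes
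\begin{equation}
xf^p(x)\propto x^{-1/3}(1-x)^5\,,\qquad D(z)\propto\frac{(1-z)^3}{z}\,,\qquad
H(v)=(1-v+v^2)^3\leq1\,\, .
\label{model}
\end{equation}
A constant factor has been dropped from $H$. The nuclear gluon distribution
is arbitrary apart from eq.~(\ref{mom}), so $M_A=1$. We take the weight
(\ref{wexp}) with $\lambda=1/3$ over all rapidities, and $c$ from
eq.~(\ref{climit}).

Let $\psi(y)=1-(1-y)^5$ for $y<1$ and $\psi(y)=1$ otherwise. Let
$\av{\cdots}$ denote the average over independent variables
$x,z,v\in(0,1)$ with densities
\begin{equation}
\frac{x^{-1/3}(1-x)^5}{B(\frac23,6)}\,,\qquad
\frac{z^{7/3}(1-z)^3}{B(\frac{10}3,4)}\,,\qquad
\frac{v^{-2/3}H(v)}{h}\,\, ,
\label{dens}
\end{equation}
where $B$ is Euler's beta function and
$h=3\,(1-\frac34+\frac67-\frac7{10}+\frac6{13}-\frac3{16}+\frac1{19})
\approx2.20$. By eqs.~(\ref{lo}) and (\ref{cj}), $C(x)/c$ is the average of
$1-\psi(x_1)$ over $z$ and $v$, where $x_1=\tau/(xab)$. Hence $C\leq c$ and
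\begin{equation}
\epsilon=\frac{\Delta}{1-\Delta}\,,\qquad
\Delta=\left\langle\psi\!\left(\frac{\tau}{xz^2v(1-v)}\right)\right\rangle .
\end{equation}
The function $\psi$ is concave with $\psi(0)=0$, and thus subadditive. Using
$1/[v(1-v)]=1/v+1/(1-v)$ we get
\begin{equation}
\Delta\leq
\left\langle\psi\!\left(\frac{\tau}{xz^2v}\right)\right\rangle+
\left\langle\psi\!\left(\frac{\tau}{xz^2(1-v)}\right)\right\rangle .
\label{split}
\end{equation}
For $0<\nu<1$ and $t>0$, an integration by parts gives
\begin{equation}
\int_0^\infty\dd y\;y^{\nu-1}\psi(t/y)=\gamma_\nu\,t^\nu\,,\qquad
\gamma_\nu=\frac5\nu\,B(1-\nu,5)\,\, .
\end{equation}
In the first term of eq.~(\ref{split}) we replace $H$ by 1 and extend the $v$
integral to infinity. In the second we replace $(1-x)^5$ by 1 and extend the
$x$ integral. Both steps can only increase the result, so
\begin{equation}
\Delta\leq
\frac{\gamma_{1/3}}{h}\,\av{x^{-1/3}}\av{z^{-2/3}}\,\tau^{1/3}
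+\frac{\gamma_{2/3}}{B(\frac23,6)}\,\av{z^{-4/3}}\av{(1-v)^{-2/3}}\,
\tau^{2/3}\,\, .
\end{equation}
The constants are ratios of beta functions: $\gamma_{1/3}\approx7.10$,
$\gamma_{2/3}\approx12.02$, $B(\frac23,6)\approx0.418$,
$\av{x^{-1/3}}\approx3.60$, $\av{z^{-2/3}}\approx1.89$,
$\av{z^{-4/3}}\approx4.07$, and
$\av{(1-v)^{-2/3}}\leq B(\frac13,\frac13)/h\approx2.41$. Therefore, at every
energy,
\begin{equation}
\Delta\leq22\,\tau^{1/3}+285\,\tau^{2/3}\,\, .
\label{number}
\end{equation}

At $p_T=3$~GeV/c this gives $\epsilon<0.21$ for $\sqrt s=5.02$~TeV and
$\epsilon<0.14$ for $8.16$~TeV. By eq.~(\ref{ceiling}), positivity and
momentum conservation alone imply $\bar R_B<1.21$ and $1.14$, respectively.
If the nuclear gluon is nowhere suppressed by more than 30\%, the ceilings
drop to
\begin{equation}
\bar R_B<1.07\quad(5.02\mbox{ TeV})\,,\qquad
\bar R_B<1.05\quad(8.16\mbox{ TeV})\,\, .
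\end{equation}
If it is nowhere enhanced by more than 30\%, eq.~(\ref{exact}) likewise gives
$\bar R_B>0.93$ and $0.95$. Under both conditions, $1/\bar Y$ measures
$\bar R_F$ to within 7\% and 5\% in the worst case. These numbers refer to
the model (\ref{model}). At $\sqrt s=200$~GeV the estimate (\ref{number})
gives no information, and eq.~(\ref{exact}) would have to be evaluated
directly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separating Multiple Scattering from Shadowing}
\label{cronin}

Impact-parameter dependent shadowing does not change the sum rule. In a
minimum bias spectrum the local parton densities are averaged with the
nuclear thickness function. The average is an ordinary $f^A_j$, to which
eqs.~(\ref{exact}) and (\ref{main}) apply.

Multiple scattering does change it. We return to general flavors and
distributions, and work at leading order. As in the usual description of the
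Cronin effect~\cite{zhang}, the projectile parton receives a transverse kick
$\mathbf k$ before the hard collision. It stays on shell and keeps its large
light-cone momentum. The kicks are isotropic, and we require
$|\mathbf k|\leq k_0<p_T$ to avoid the pole of the hard cross section.
Otherwise their distribution is arbitrary, though independent of $s$. In
particular it may depend on $j$ and $x$, which makes the broadening rapidity
dependent. The $pp$ reference is collinear.

The kick is removed by a transverse light-front boost~\cite{ks}. This Lorentz
transformation leaves all plus components and the momentum of the nuclear
parton unchanged, and it takes $\mathbf p_T$ to $\mathbf p_T-a\mathbf k$.
Both $p_T^2$ and $p^-=p_T^2/p^+$ are therefore multiplied by
$\rho=|\mathbf p_T-a\mathbf k|^2/p_T^2$. The kernel is a Lorentz scalar, and
by eq.~(\ref{lo}) it scales as $p_T^{-4}$. So the kick replaces
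\begin{equation}
K_{ij}(a,b)\;\longrightarrow\;\rho^{-2}K_{ij}(a,\rho b)\,\, .
\label{kick}
\end{equation}
Since $\rho$ is independent of $b$ and bounded away from zero, the new kernel
satisfies (b), and the argument of Sec.~\ref{sumrule} applies. Rescaling $b$
shows that the integrand of eq.~(\ref{climit}) is multiplied by $\rho^{-3}$.

If the nuclear parton is kicked instead, the kernel becomes
$\rho^{-2}K_{ij}(\rho a,b)$ with $\rho=|\mathbf p_T-b\mathbf k|^2/p_T^2$. Now
$a$ may exceed 1, but it remains bounded, so eq.~(\ref{potter}) still
provides a dominating function. Rescaling $a$ gives the factor
$\rho^{-2-\lambda}$.

In both cases $\rho=(1-\zeta)(1-\zeta^*)$, where the complex number $\zeta$
has a uniformly distributed phase and $|\zeta|<1$. We expand the two factors
of $\rho^{-n}$ binomially. Only equal powers of $\zeta$ and $\zeta^*$ survive
the average over the phase, which is therefore
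\begin{equation}
\Phi_n(q)=\sum_{l=0}^\infty
\left[\frac{\Gamma(n+l)}{\Gamma(n)\,l!}\right]^2q^l
={}_2F_1(n,n;1;q)\;\geq\;1+n^2q\,,\qquad q=|\zeta|^2\,\, .
\end{equation}
Let $\av{\cdots}_A$ be the normalized average over the kicks and the positive
measure $\phi_i\,xf^A_j(x)\,a^{\lambda-1}K_{ij}(a,b)\,\dd x\,\dd a\,\dd b$,
summed over flavors. For a kicked projectile parton and a kicked nuclear
parton, respectively, we obtain
\begin{align}
\lim_{s\to\infty}\frac{\bar R_B}{M_A}
&=\left\langle\Phi_3\!\left(\frac{a^2k^2}{p_T^2}\right)\right\rangle_{\!A}
\geq1+9\,\frac{\av{a^2k^2}_A}{p_T^2}\,\, ,
\label{proj}\\
\lim_{s\to\infty}\frac{\bar R_B}{M_A}
&=\left\langle\Phi_{2+\lambda}\!\left(\frac{b^2k^2}{p_T^2}\right)
\right\rangle_{\!A}
\geq1+(2+\lambda)^2\,\frac{\av{b^2k^2}_A}{p_T^2}\,\, .
\label{targ}
\end{align}

The excess is strictly positive whenever $\av{k^2}_A>0$. Hence no shadowing
with the same momentum fractions, homogeneous or not, can reproduce the
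broadened spectrum at high energy. For this class of multiple scattering
models, the equivalence suggested in Ref.~\cite{baflp} cannot hold over the
whole rapidity range.

If the kicks do not depend on $x$, the nPDFs enter eqs.~(\ref{proj}) and
(\ref{targ}) only through the $\av{x}^A_j$. The excess then measures the
broadening regardless of the shape of shadowing. For the densities
(\ref{dens}) we have $\av{z^2}=13/55$, $\av{v^2}\approx0.118$ and
$\av{(1-v)^2}\approx0.721$. The leading terms of the excess are
$0.25\,\av{k^2}/p_T^2$ and $0.93\,\av{k^2}/p_T^2$. The first is smaller
because a backward hadron inherits only a small part of the projectile
parton's momentum, and the same small part of its kick.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{concl}

The symmetry of $pp$ collisions fixes the ratio of the backward and forward
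nuclear modification factors. We showed that momentum conservation fixes
their normalization as well. At high energy the weighted backward factor
equals $M_A\approx1$ for every set of nPDFs, and the weighted forward factor
equals $M_A/\bar Y$. The backward hemisphere of a $pA$ collision can thus
replace the measured $pp$ reference. At finite energy the remainder is
controlled by one number, $\epsilon$, which is computed without nuclear
input.

Where a $pp$ reference exists, the sum rule becomes a test. A value of
$\bar R_B$ above the ceiling (\ref{ceiling}) excludes at once all nPDFs with
the given quark momenta and lower limit $r_{min}$. Transverse momentum
broadening shifts $\bar R_B$ in this direction.

We have not evaluated $\epsilon$ with fitted distributions beyond leading
order, and we have not integrated any data. The LHCb backward modification
factor covers only $-4.8<\eta<-2.5$~\cite{lhcb}, so its peak value does not
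by itself establish a violation. Applying eq.~(\ref{ceiling}) to the combined
backward, central and forward spectra would test whether that enhancement can
be due to nPDFs of any shape.

\begin{thebibliography}{99}
\bibitem{star} B.I. Abelev et al. [STAR], Phys. Rev. C {\bf 76} (2007) 054903.
\bibitem{baflp} G.G. Barnaf\"oldi, A. Adeluyi, G. Fai, P. L\'evai and G. Papp,
arXiv:0807.3384.
\bibitem{phenix} C. Aidala et al. [PHENIX], Phys. Rev. C {\bf 101} (2020)
034910.
\bibitem{lhcb} R. Aaij et al. [LHCb], Phys. Rev. Lett. {\bf 128} (2022) 142004.
\bibitem{kvx} Z.-B. Kang, I. Vitev and H. Xing, Phys. Rev. D {\bf 88} (2013)
054010.
\bibitem{paak} P. Paakkinen, arXiv:2111.05368.
\bibitem{qmw} P. Quiroga-Arias, J.G. Milhano and U.A. Wiedemann,
arXiv:1002.2537.
\bibitem{jonas} F. Jonas, C. Loizides, A. Mazeliauskas, P. Paakkinen and
N. Strangmann, arXiv:2602.15928.
\bibitem{sc} D. Sekihata and M. Coquet, arXiv:2612.44472.
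\bibitem{fsl} L.L. Frankfurt, M.I. Strikman and S. Liuti, Phys. Rev. Lett.
{\bf 65} (1990) 1725.
\bibitem{ekr} K.J. Eskola, V.J. Kolhinen and P.V. Ruuskanen, Nucl. Phys. B
{\bf 535} (1998) 351, hep-ph/9802350.
\bibitem{sv} G. Sterman and W. Vogelsang, JHEP {\bf 02} (2001) 016.
\bibitem{kkt} D. Kharzeev, Yu.V. Kovchegov and K. Tuchin, Phys. Rev. D
{\bf 68} (2003) 094013.
\bibitem{alice} J. Adam et al. [ALICE], Phys. Rev. C {\bf 91} (2015) 064905.
\bibitem{bsl} S.J. Brodsky, I. Schmidt and S. Liuti, arXiv:1908.06317.
\bibitem{owens} J.F. Owens, Rev. Mod. Phys. {\bf 59} (1987) 465.
\bibitem{bgt} N.H. Bingham, C.M. Goldie and J.L. Teugels, {\it Regular
Variation}, Cambridge University Press, 1987.
\bibitem{zhang} Y. Zhang, G. Fai, G. Papp, G.G. Barnaf\"oldi and P. L\'evai,
Phys. Rev. C {\bf 65} (2002) 034903.
\bibitem{ks} J.B. Kogut and D.E. Soper, Phys. Rev. D {\bf 1} (1970) 2901.
\end{thebibliography}

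\end{document}
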